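\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title{Limit theorems for quadratic forms of sampled continuous-time moving averages via independent blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nielsen and Pedersen proved a central limit theorem for Toeplitz quadratic forms of a L\'evy-driven moving average observed on an equidistant grid. We give a short proof of their theorem whose only probabilistic limit result is the central limit theorem for i.i.d.\ variables. The quadratic form is compared directly with a sum of independent blocks, and the whole error is bounded by the inequality $(x-y)^2\le x^2-y^2$ for $0\le y\le x$. The argument works whenever the expression for the limiting variance stays finite after the kernel and the coefficients are replaced by their absolute values. This covers all four limit theorems of their paper.

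\medskip
\noindent{\footnotesize \textit{AMS 2010 subject classifications:} 60F05; 60G10; 60G51; 60H05\\
\textit{Keywords:} Central limit theorem; Independent blocks; L\'evy processes; Moving averages; Quadratic forms}
\end{abstract}

\section{Introduction}\label{intro}

Consider a centered stationary sequence $(Y_t)_{t\in\Z}$ whose law depends on an unknown parameter. Whittle's estimator of the parameter minimizes a criterion which is quadratic in the observations $Y_1,\dots,Y_n$. Once the estimating equation is linearized, the fluctuations of the estimator are governed by those of
\begin{equation}\label{Qn}
Q_n=\sum_{t,s=1}^n b(t-s)Y_tY_s
\end{equation}
for an even function $b:\Z\to\R$. One therefore wants to know when $(Q_n-\E Q_n)/\sqrt n$ is asymptotically Gaussian, preferably under conditions that allow long memory.

For Gaussian sequences, spectral conditions were found by Fox and Taqqu \cite{FT} and Avram \cite{Av}. Giraitis and Surgailis \cite{GS} treated linear processes with i.i.d.\ innovations, and Giraitis and Taqqu \cite{GT} gave time-domain conditions relating the weights $b$ to the covariances. A survey is provided by \cite{GiT}.

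In continuous time, the role of a linear process is played by
\begin{equation}\label{MA}
X_t=\int_\R\varphi(t-u)\,dL_u,\qquad t\in\R.
\end{equation}
Here $\varphi\in L^2$, and $L$ is a two-sided L\'evy process with $\E L_1=0$ and $\E L_1^4<\infty$. Bai, Ginovyan and Taqqu \cite{BGT} studied the integral analogue of \eqref{Qn} for such processes. The case where $X$ is seen only on a grid was treated by Nielsen and Pedersen \cite{NP}, and the purpose of this paper is to give a simpler proof of their main theorem. Write $\sigma^2=\E L_1^2$, $\kappa_4=\E L_1^4-3\sigma^4$ and $\gamma_X(h)=\E[X_0X_h]$.

\begin{theorem}[{\cite[Theorem 1.1]{NP}}]\label{main}
Fix $\Delta>0$, and let $Q_n$ be the form \eqref{Qn} in the variables $Y_t=X_{t\Delta}$. Assume either {\rm(i)} or {\rm(ii)}:
\begin{enumerate}[\rm(i)]
\item For some $\alpha,\beta\in[1,2]$ with $2/\alpha+1/\beta\ge5/2$, we have $b\in\ell^\beta$ and
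\[
\int_0^\Delta\Big(\sum_{s\in\Z}|\varphi(x+s\Delta)|^\alpha\Big)^{4/\alpha}dx<\infty .
\]
\item We have $\varphi\in L^4$, and for some $\alpha,\beta>0$ with $\alpha+\beta<1/2$ the functions $|t|^{1-\alpha/2}\varphi(t)$ and $|t|^{1-\beta}b(t)$ are bounded on $\R$ and $\Z$, respectively.
\end{enumerate}
Then $(Q_n-\E Q_n)/\sqrt n$ converges in distribution to $N(0,\eta^2)$, where
\begin{align*}
\eta^2={}&\kappa_4\int_0^\Delta\Big(\sum_{s,u\in\Z}b(u)\varphi(x+s\Delta)\varphi(x+(s+u)\Delta)\Big)^2dx\\
&+2\sum_{s\in\Z}\Big(\sum_{u\in\Z}b(u)\gamma_X((s+u)\Delta)\Big)^2 .
\end{align*}
\end{theorem}

In \cite{NP} the integral condition in (i) is also imposed with $2$ in place of $\alpha$. That requirement is automatic, because the $\ell^2$ norm is at most the $\ell^\alpha$ norm.

The proof in \cite{NP} has three stages. First, a central limit theorem is established for
\begin{equation}\label{Sn}
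S_n=\sum_{t=1}^nX^1_{t\Delta}X^2_{t\Delta},
\end{equation}
where $X^1$ and $X^2$ are moving averages driven by $L$. This uses truncation, the limit theorem for $m$-dependent sequences and a bound on double Stratonovich integrals. Second, following \cite{GS}, $Q_n$ is approximated by a sum of the form \eqref{Sn}, and the variance of each boundary remainder is split into three fourfold sums that are estimated in turn. Third, the hypotheses are verified with variants of Young's inequality that mix sums and integrals.

Our proof makes a single approximation. Cut the time axis into intervals of length $m\Delta$, and in each interval form the quadratic form from the sampling times and the noise \emph{of that interval only}. The resulting variables are i.i.d. The variance of a quadratic expression in $L$ is a squared $L^2$ norm, and passing to blocks only deletes terms from the function whose norm is taken. If $b$ and $\varphi$ are non-negative, the variance of the error is therefore at most the variance of $Q_n$ minus that of the block sum, and this difference is small compared with $n$ when $m$ is large. The signed case is dominated by the non-negative one. No boundary term has to be estimated, and the hypotheses are checked with the ordinary Young inequality on $\Z$.

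The individual tools are classical. Approximation by blocks goes back to Bernstein \cite{Be}, although here no gaps between the blocks are needed. The variance formula is a known second-moment identity for double integrals (see \cite{FJU} and \cite[Lemma~4.1]{NP}), which we reprove in a few lines. Our general hypothesis is in the spirit of the time-domain conditions of \cite{GT}, and Young's inequality was used in this context in \cite{BGT,NP}. What we add is the comparison with blocks in Step~3 of the proof of Theorem~\ref{general}, which takes the place of the first two stages above.

The limit theorem for $S_n$ is thus no longer needed as a tool. It is useful in itself, for instance for sample autocovariances (see \cite{CL}), and the same argument delivers it.

\begin{theorem}[{\cite[Theorem 1.2]{NP}}]\label{second}
Let $X^1,X^2$ be given by \eqref{MA} with kernels $\varphi_1,\varphi_2\in L^2$, and put $r_{ij}(k)=\E[X^i_0X^j_{k\Delta}]$. Assume either {\rm(i)} or {\rm(ii)}:
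\begin{enumerate}[\rm(i)]
\item For some $\alpha_1,\alpha_2\in[1,2]$ with $1/\alpha_1+1/\alpha_2\ge3/2$,
\[
\int_0^\Delta\Big(\sum_{s\in\Z}\big(|\varphi_i(x+s\Delta)|^{\alpha_i}+\varphi_i(x+s\Delta)^2\big)\Big)^2dx<\infty,\qquad i=1,2.
\]
\item For some $\alpha_1,\alpha_2\in(1/2,1)$ with $\alpha_1+\alpha_2>3/2$, we have $\varphi_i\in L^4$ and $|t|^{\alpha_i}\varphi_i(t)$ is bounded, $i=1,2$.
\end{enumerate}
Then $(S_n-\E S_n)/\sqrt n$ converges in distribution to $N(0,\eta^2)$, where
\begin{equation}\label{varS}
\eta^2=\kappa_4\int_0^\Delta\Big(\sum_{s\in\Z}(\varphi_1\varphi_2)(x+s\Delta)\Big)^2dx+\sum_{k\in\Z}\big(r_{11}(k)r_{22}(k)+r_{12}(k)r_{21}(k)\big).
\end{equation}
\end{theorem}

Section~\ref{prel} lists the standard facts that we use. Section~\ref{results} states one theorem containing Theorems~\ref{main} and \ref{second} as well as their more general versions in \cite{NP}, and gives examples. The proofs are in Section~\ref{proofs}. They do not rely on any result of \cite{NP}.

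\section{Preliminaries}\label{prel}

Functions are Borel measurable, and $|A|$ is the Lebesgue measure of a set $A$. For sequences on $\Z$ we write $\|a\|_p$ for the $\ell^p$ norm, $a*c$ for convolution and $\check a(k)=a(-k)$. The norm $\|a\|_p$ is non-increasing in $p$, so Young's inequality can be stated as
\begin{equation}\label{young}
\|a*c\|_\rho\le\|a\|_p\|c\|_q\qquad\text{for }p,q,\rho\in[1,\infty]\text{ with }\frac1p+\frac1q\ge1+\frac1\rho .
\end{equation}

We exclude the trivial case $\sigma=0$. The integral $I(f)=\int_\R f\,dL$ is linear in $f\in L^2$, has mean zero and satisfies $\E[I(f)I(g)]=\sigma^2\int fg$. Families of integrals taken over disjoint sets are independent, and joint laws are unchanged when all integrands are translated by the same amount. If $|A|<\infty$, then $I(\one_A)$ has the law of $L_{|A|}$. For these facts see \cite{RR,Sa}.

The cumulants of $L_h$, $h>0$, are $h$ times those of $L_1$, which gives
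\begin{equation}\label{moments}
\E L_h^2=\sigma^2h,\qquad \Var(L_h^2)=\kappa_4h+2\sigma^4h^2 .
\end{equation}
Letting $h\downarrow0$ shows that $\kappa_4\ge0$. Hence
\[
\int F\,d\lambda=\kappa_4\int_\R F(u,u)\,du+2\sigma^4\iint_{\R^2}F(u,v)\,du\,dv
\]
defines a positive measure $\lambda$ on $\R^2$, the sum of a \emph{diagonal part} and a \emph{planar part}. Here and below, terms with the factor $\kappa_4$ are omitted if $\kappa_4=0$. We write $\|F\|$ for the norm in $L^2(\lambda)$, and
\[
(f\odot g)(u,v)=\tfrac12\big(f(u)g(v)+f(v)g(u)\big).
\]
Both parts of $\lambda$ are invariant under $(u,v)\mapsto(u+1,v+1)$, and the translates of the strip $U=(0,1]\times\R$ partition the plane. So, for $F$ non-negative or integrable,
\begin{equation}\label{unfold}
\int F\,d\lambda=\sum_{k\in\Z}\int_UF(u+k,v+k)\,d\lambda(u,v),
\end{equation}
and the same is true of each part of $\lambda$ separately.

\section{Further results and examples}\label{results}

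For $\varphi_1,\varphi_2\in L^2$ and an arbitrary $b:\Z\to\R$, consider
\[
T_n=\sum_{t,s=1}^nb(t-s)X^1_{t\Delta}X^2_{s\Delta}.
\]
With $r_{ij}(k)=\E[X_0^iX^j_{k\Delta}]=\sigma^2\int\varphi_i(y)\varphi_j(y+k\Delta)\,dy$, set
\begin{equation}\label{V}
\begin{aligned}
V={}&\kappa_4\int_0^\Delta\Big(\sum_{t,s\in\Z}b(t-s)\varphi_1(x+t\Delta)\varphi_2(x+s\Delta)\Big)^2dx\\
&+\sum_{s,k,l\in\Z}b(-s)b(k-l)\big(r_{11}(k)r_{22}(l-s)+r_{12}(l)r_{21}(k-s)\big).
\end{aligned}
\end{equation}
Throughout, \emph{a bar over a quantity means that it is built from $|b|,|\varphi_1|,|\varphi_2|$ instead of $b,\varphi_1,\varphi_2$}. In particular, $\bar V\in[0,\infty]$ is always defined, and $V$ converges absolutely when $\bar V<\infty$.

\begin{theorem}\label{general}
If $\bar V<\infty$, then $(T_n-\E T_n)/\sqrt n$ converges in distribution to $N(0,V)$.
\end{theorem}

\begin{remark}\label{remQ}
Let $b$ be even and $\varphi_1=\varphi_2=\varphi$, so that $T_n=Q_n$, and put $r(k)=\gamma_X(k\Delta)$. Since $b$ and $r$ are even, each of the two triple sums in \eqref{V} equals $(b*r*b*r)(0)=\|b*r\|_2^2$. Thus $V$ is the variance $\eta^2$ of Theorem~\ref{main}, and
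\begin{equation}\label{VQ}
\bar V=\kappa_4\int_0^\Delta\Big(\sum_{t,s\in\Z}|b(t-s)\varphi(x+t\Delta)\varphi(x+s\Delta)|\Big)^2dx+2\big\||b|*\bar r\big\|_2^2 .
\end{equation}
The most general result on $Q_n$ in \cite{NP}, Theorem~3.5 there, has three assumptions. Its (ii) and (iii) say precisely that the norm and the integral in \eqref{VQ} are finite. Hence that theorem follows from Theorem~\ref{general}. Its assumption (i), that $\bar r$ and $|b|*|b|*\bar r$ lie in conjugate $\ell^p$ spaces, can be dropped.
\end{remark}

\begin{remark}\label{remS}
For $b=\one_{\{0\}}$ we have $T_n=S_n$, and $V$ reduces to \eqref{varS}. The general result on $S_n$, \cite[Theorem~3.1]{NP}, assumes that the integral in $\bar V$ is finite, that $\bar r_{11}$ and $\bar r_{22}$ lie in conjugate $\ell^p$ spaces, and that $\bar r_{12}\in\ell^2$. As $\bar r_{21}(k)=\bar r_{12}(-k)$, H\"older's inequality gives $\bar V<\infty$. So this result is also contained in Theorem~\ref{general}.
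\end{remark}

The following two models, taken from \cite{NP}, illustrate the trade-off between $b$ and $\varphi$.

\begin{example}
The kernel of a causal CARMA process is bounded and decays exponentially. Condition (i) of Theorem~\ref{main} then holds with $\alpha=1$ and $\beta=2$, so every even $b\in\ell^2$ is admissible.
\end{example}

\begin{example}
Fractional L\'evy noise with parameter $d\in(0,1/4)$ has a kernel proportional to $t_+^d-(t-1)_+^d$, which is bounded and $O(|t|^{d-1})$. Condition (ii) of Theorem~\ref{main} holds with $\alpha=2d$ provided that $b(t)=O(|t|^{\beta-1})$ for some $\beta\in(0,1/2-2d)$.
\end{example}

\section{Proofs}\label{proofs}

We take $\Delta=1$ from now on. This is no restriction: replacing $L_u$ by $L_{u\Delta}$ and each kernel $\varphi(u)$ by $\varphi(u\Delta)$ preserves the sampled variables and the hypotheses. It multiplies $\kappa_4$ by $\Delta$ and so leaves \eqref{V} unchanged.

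\begin{lemma}\label{iso}
Let $f_i,g_i\in L^2$ be finitely many functions with $|f_i|\odot|g_i|\in L^2(\lambda)$. Put
\[
Z=\sum_iI(f_i)I(g_i)\qquad\text{and}\qquad F=\sum_if_i\odot g_i .
\]
Then $\Var Z=\|F\|^2$.
\end{lemma}

In this situation we say that $F$ \emph{represents} $Z$.

\begin{proof}
Suppose first that all $f_i,g_i$ are linear combinations of the indicators of finitely many disjoint sets $B_j$ of finite measure. Then $Z=\sum_{j,k}a_{jk}\xi_j\xi_k$, where $a_{jk}=a_{kj}$ is the value of $F$ on $B_j\times B_k$, and the $\xi_j=I(\one_{B_j})$ are independent and centered. The products $\xi_j\xi_k$, $j\le k$, are uncorrelated, so by \eqref{moments}
\[
\Var Z=\sum_ja_{jj}^2\big(\kappa_4|B_j|+2\sigma^4|B_j|^2\big)+4\sigma^4\sum_{j<k}a_{jk}^2|B_j||B_k|=\|F\|^2 .
\]
In general, approximate $f_i,g_i$ pointwise by simple functions dominated by $|f_i|,|g_i|$, and let $Z_N,F_N$ be the resulting quantities. By dominated convergence, $F_N\to F$ in $L^2(\lambda)$ and the approximants converge in $L^2$, whence $Z_N\to Z$ in $L^1(\mathbb P)$. The first case, applied to differences, shows that $Z_N-\E Z_N$ is Cauchy in $L^2(\mathbb P)$. Its limit must be $Z-\E Z$, so $\Var Z=\lim\|F_N\|^2=\|F\|^2$.
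\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
For $t,s\in\Z$ and an interval $A\subseteq\R$, define
\[
h_{t,s}=b(t-s)\,\varphi_1(t-\cdot)\odot\varphi_2(s-\cdot),\qquad
K_A=\sum_{t,s\in A\cap\Z}h_{t,s},\qquad R_A=\one_{A\times A}K_A .
\]
Write $K=K_\R$ and $H_t=\sum_{s\in\Z}h_{t,s}$. Note that $|h_{t,s}|\le\bar h_{t,s}$, and that
\begin{equation}\label{shift}
h_{t,s}(u+k,v+k)=h_{t-k,s-k}(u,v),\qquad k\in\Z.
\end{equation}

\medskip\noindent\emph{Step 1: We have}
\begin{equation}\label{step1}
\int_U\bar K^2\,d\lambda=\bar V,\qquad\int_UK^2\,d\lambda=V,\qquad\|\bar K_{(0,n]}\|^2\le n\bar V .
\end{equation}
By \eqref{shift}, $\bar K$ is invariant under the integer shifts $(u,v)\mapsto(u+k,v+k)$, and the shifts of $\bar H_t$ add up to $\bar K$. So \eqref{unfold} gives
\begin{equation}\label{HK}
\int\bar H_t\bar K\,d\lambda=\int_U\bar K^2\,d\lambda,\qquad t\in\Z,
\end{equation}
also for each part of $\lambda$ separately. The diagonal part of the right side is $\kappa_4\int_0^1\bar K(u,u)^2du$, which is the first line of $\bar V$ in \eqref{V} (put $x=1-u$). The planar part, computed from the left side with $t=0$, is
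\[
2\sigma^4\sum_{s,k,l\in\Z}\iint\bar h_{0,s}\,\bar h_{k,l}\,du\,dv .
\]
This is the second line of $\bar V$, term by term, because
\[
2\iint(f\odot g)(f'\odot g')=\int ff'\int gg'+\int fg'\int gf' .
\]
We have proved the first identity in \eqref{step1}. Since $\bar V<\infty$, the series $K$ converges absolutely $\lambda$-a.e., and Fubini's theorem justifies the same computation without bars. Finally, $\bar K_{(0,n]}^2\le\sum_{t=1}^n\bar H_t\bar K$, so the inequality in \eqref{step1} follows from \eqref{HK}.

Likewise $\bar h_{t,s}^2\le\bar H_t\bar K$ is integrable. Lemma~\ref{iso} therefore applies to all the forms below.

\medskip\noindent\emph{Step 2: As $m\to\infty$,}
\begin{equation}\label{step2}
V_m:=\frac1m\|R_{(0,m]}\|^2\to V\qquad\text{and}\qquad\bar V_m:=\frac1m\|\bar R_{(0,m]}\|^2\to\bar V .
\end{equation}
By \eqref{unfold} and \eqref{shift},
\[
V_m=\frac1m\sum_{k=0}^{m-1}\int_UR_{(-k,m-k]}^2\,d\lambda .
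\]
As $k$ and $m-k$ both tend to infinity, $R_{(-k,m-k]}$ tends to $K$ $\lambda$-a.e.\ and is dominated by $\bar K$. The integral then tends to $V$ by \eqref{step1}. Thus, for any $\varepsilon>0$, the number of terms in the sum that differ from $V$ by more than $\varepsilon$ is bounded in $m$. All terms lie in $[0,\bar V]$, so $V_m\to V$. The same argument applies with bars.

\medskip\noindent\emph{Step 3: Comparison with independent blocks.}
Fix $m$, let $N=\lfloor n/m\rfloor$ and $A_j=((j-1)m,jm]$, and put
\[
W_j=\sum_{t,s\in A_j\cap\Z}b(t-s)\int_{A_j}\varphi_1(t-u)\,dL_u\int_{A_j}\varphi_2(s-u)\,dL_u .
\]
These variables are i.i.d. Since $R_{A_j}$ represents $W_j$, their variance is $mV_m$. Moreover, $K_{(0,n]}$ represents $T_n$, and $D=\sum_{j=1}^NR_{A_j}$ represents $\sum_{j=1}^NW_j$.

The squares $A_j\times A_j$ are disjoint and $A_1,\dots,A_N\subseteq(0,n]$. Hence, at each point $(u,v)$, the value of $D$ is the sum of some of the terms $h_{t,s}(u,v)$ that make up $K_{(0,n]}$, and $\bar D$ is the sum of the corresponding $\bar h_{t,s}(u,v)$. It follows that $0\le\bar D\le\bar K_{(0,n]}$ and
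\[
(K_{(0,n]}-D)^2\le(\bar K_{(0,n]}-\bar D)^2\le\bar K_{(0,n]}^2-\bar D^2 .
\]
Integrating, and using Lemma~\ref{iso} and \eqref{step1}, we obtain
\begin{equation}\label{key}
\Var\Big(T_n-\sum_{j=1}^NW_j\Big)\le\|\bar K_{(0,n]}\|^2-\|\bar D\|^2\le n\bar V-Nm\bar V_m .
\end{equation}

As $n\to\infty$ we have $Nm/n\to1$, so $n^{-1/2}\sum_{j=1}^N(W_j-\E W_j)$ converges in distribution to $N(0,V_m)$ by the central limit theorem for i.i.d.\ variables. Together with \eqref{key} and $|e^{ix}-e^{iy}|\le|x-y|$, this gives, for every $z\in\R$,
\[
\limsup_{n\to\infty}\Big|\E e^{iz(T_n-\E T_n)/\sqrt n}-e^{-z^2V_m/2}\Big|\le|z|\,(\bar V-\bar V_m)^{1/2}.
\]
Letting $m\to\infty$ and using \eqref{step2} completes the proof.
\end{proof}

It remains to check that $\bar V<\infty$ under the hypotheses of Theorems~\ref{main} and \ref{second}. For $x\in[0,1]$, define the sequences $f^i_x(k)=|\varphi_i(x+k)|$, $k\in\Z$. Splitting $\R$ into unit intervals gives
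\begin{equation}\label{fibre}
\bar r_{ij}=\sigma^2\int_0^1\check f^i_x*f^j_x\,dx .
\end{equation}
In both theorems we reduce condition (ii) to condition (i) as in \cite{NP}, by means of the next lemma.

\begin{lemma}\label{decay}
Let $\psi\in L^4$ satisfy $|t|^a|\psi(t)|\le C$ for all $t$, and let $p\ge1$ with $ap>1$. Then $\int_0^1\|\psi(x+\cdot)\|_p^4\,dx<\infty$.
\end{lemma}

\begin{proof}
For $x\in[0,1]$, separate the indices $-1$ and $0$ from the others to get
\[
\|\psi(x+\cdot)\|_p\le|\psi(x-1)|+|\psi(x)|+C\Big(2\sum_{k\ge1}k^{-ap}\Big)^{1/p}.
\]
The right side belongs to $L^4([0,1])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
By Remark~\ref{remS}, we must show that \eqref{varS} is finite for $|\varphi_1|$ and $|\varphi_2|$. Assume (i). The integral is at most $\int_0^1\|f^1_x\|_2^2\|f^2_x\|_2^2\,dx$, which is finite by the Cauchy--Schwarz inequality. Define $\rho_{ij}\in[1,\infty]$ by $1/\rho_{ij}=1/\alpha_i+1/\alpha_j-1$. Then \eqref{fibre}, Minkowski's inequality and \eqref{young} give
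\[
\|\bar r_{ij}\|_{\rho_{ij}}\le\sigma^2\int_0^1\|f^i_x\|_{\alpha_i}\|f^j_x\|_{\alpha_j}\,dx<\infty .
\]
Since $1/\rho_{11}+1/\rho_{22}=1/\rho_{12}+1/\rho_{21}\ge1$, the series is finite by H\"older's inequality.

Under (ii), choose $p_i\in(1/\alpha_i,2)$ with $1/p_1+1/p_2\ge3/2$. By Lemma~\ref{decay}, $x\mapsto\|f^i_x\|_{p_i}$ is in $L^4([0,1])$, and hence so is $x\mapsto\|f^i_x\|_2$. Thus (i) holds with exponents $p_1,p_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Remark~\ref{remQ}, we must show that \eqref{VQ} is finite. Assume (i), and put $f_x(k)=|\varphi(x+k)|$ and $G_x=|b|*\check f_x*f_x$. Applying \eqref{young} twice, with intermediate exponent $1/\rho=2/\alpha-1$, gives
\[
\|G_x\|_2\le\|b\|_\beta\|\check f_x*f_x\|_\rho\le\|b\|_\beta\|f_x\|_\alpha^2 .
\]
The double sum in \eqref{VQ} is $G_x(0)$, and $|b|*\bar r=\sigma^2\int_0^1G_x\,dx$ by \eqref{fibre}. Therefore, by Jensen's inequality,
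\[
\bar V\le(\kappa_4+2\sigma^4)\int_0^1\|G_x\|_2^2\,dx\le(\kappa_4+2\sigma^4)\|b\|_\beta^2\int_0^1\|f_x\|_\alpha^4\,dx<\infty .
\]

Under (ii), let $\varepsilon=(1/2-\alpha-\beta)/3>0$, and define $p,q$ by $1/p=1-\alpha/2-\varepsilon$ and $1/q=1-\beta-\varepsilon$. Then $p,q\in(1,2)$ and $2/p+1/q=5/2$. We have $b\in\ell^q$ because $q(1-\beta)>1$, and $\int_0^1\|f_x\|_p^4\,dx<\infty$ by Lemma~\ref{decay} because $p(1-\alpha/2)>1$. Thus (i) holds with exponents $p,q$.
\end{proof}

\end{document}
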